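\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\val}{\mathrm{val}}
\newcommand{\snr}{\mathsf{SNR}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Exact Min-Cut Algorithms for Half-Duplex\\ Relay Networks of Arbitrary Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cut-set bound of a half-duplex relay network is the value of a linear program with one variable for every assignment of transmit and receive modes. Known polynomial-time algorithms for it require a special topology or special relations among the gains. We show that neither is needed when the number of signal levels is fixed. For every linear deterministic network with $n$ nodes and $k$ signal levels, we compute the exact half-duplex capacity, and an optimal schedule with at most $n-1$ states, in time $2^{O(k^3)}\poly(n)$. For Gaussian networks whose SNR exponents are multiples of $1/k$, this gives a schedule within a bounded gap of capacity at every SNR. For Gaussian networks with arbitrary gains, we give an algorithm, polynomial in $n$ and the SNR, that attains any fixed fraction below one of the optimal cut-set value when the power is raised by a constant factor.
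\end{abstract}

\section{Introduction}

Relays extend the range of a wireless network and raise its throughput, but most radios are \emph{half-duplex}: they cannot transmit and receive at once in the same band. Operating a network of such relays therefore starts with a scheduling decision. A \emph{state} specifies which nodes transmit, and a \emph{schedule} specifies the fraction of time spent in each state. A network with $n$ nodes, including a source and a destination, has $2^{n-2}$ states.

The standard figure of merit for a schedule is the cut-set bound with independent inputs. Its maximum over schedules is the capacity of a linear deterministic network \cite{ADT,EPSA}, and it is within a gap depending only on $n$ of the capacity of a Gaussian network \cite{ADT,CTKS}. For a given schedule, the bound can be evaluated efficiently by submodular minimization \cite{PE}. The difficulty lies in finding the best schedule, which is a linear program with exponentially many variables and constraints.

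Etkin, Parvaresh, Shomorony and Avestimehr \cite{EPSA} reduced the number of variables by covering the network with overlapping groups of nodes. Their algorithm is exponential in the size of the largest group, so it is polynomial for line-like networks and for layered networks of logarithmic width. However, one relay that is heard by many others already forces a large group. Later work solved line networks in closed form \cite{ECFT}, treated diamond networks under conditions on the gains \cite{JCM}, and gave a polynomial-time algorithm for a beamforming model without broadcast or interference \cite{ECFC}.

For general topologies, Cardone, Tuninetti and Knopp \cite{CTK} proved that some optimal schedule uses at most $n-1$ states. They also proposed an iterative algorithm, one step of which is a linear program over all states. Whether these few states and the optimal value can be found in time polynomial in $n$ is recorded as open in \cite{JMC}, where only line networks and the layered networks of \cite{EPSA} are listed as solved classes.

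Our main result answers this question for \emph{every topology} in the linear deterministic model with a fixed number $k$ of signal levels. The capacity and an optimal schedule can be computed exactly in time $2^{O(k^3)}\poly(n)$, where the degree of the polynomial does not depend on $k$. Degrees, layer widths, treewidth and cut ranks may all grow with $n$, and the channel matrices need not be generic.

The main idea is to decompose a solution of the dual program instead of the network. A dual solution places the nodes on a line. We show that every stretch of this line has one of two properties:
\begin{itemize}
\item it can be split at a point where its interaction with the network has rank $O(k^3)$, or
\item it is so well connected that rescheduling its nodes gains more than it loses.
\end{itemize}
The second case cannot occur on a stretch of positive length in an optimal dual solution. Repeated splitting therefore gives a tree of width $O(k^3)$, on which the best state can be found by dynamic programming. Away from the optimum, the second case supplies a better state, and this yields geometric convergence to the exact answer.

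We obtain two results for Gaussian networks of arbitrary topology. If the SNR exponents are multiples of $1/k$, we compute the generalized degrees of freedom exactly, with a schedule that stays within a bounded gap of capacity. If the gains are arbitrary, we obtain a fraction $1-6\ep$ of the optimal cut-set value using $\ep^{-2}$ times the power, in time polynomial in $n$ and the SNR for fixed $\ep$. We do not solve the Gaussian problem with arbitrary gains exactly.

Several tools come from earlier work. The dual program is that of \cite{CTK}. The description of linear flows by nonsingular minors goes back to \cite{Sch,GIZ}, and our dynamic program uses the rank-based pruning of \cite{BCKN,FLPS}. Finding bounded width inside an arbitrary graph is in the spirit of treewidth reduction for small undirected separators \cite{MOR}, although our cuts are directed, can have large rank, and are handled by a different argument.

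The paper is organized as follows. Section~\ref{sec:setting} defines the problem and its dual, and Section~\ref{sec:example} illustrates the two cases above. Section~\ref{sec:main} states and proves the main theorem. Section~\ref{sec:gauss} treats Gaussian networks, and Section~\ref{sec:conc} concludes.

\section{Problem Setting}\label{sec:setting}

We start with the linear deterministic model \cite{ADT}, in the half-duplex form of \cite{EPSA}. The node set $V$ has $n\ge3$ elements: a source $S$, a destination $D$, and the relays. Each ordered pair $(u,v)$ has a $k\times k$ matrix $G_{u,v}$ over a field $\F$, which is zero if there is no link. Cycles are allowed. A transmitting node $u$ sends $X_u\in\F^k$ and hears nothing. A listening node $v$ observes $\sum_u G_{u,v}X_u$, summed over the transmitters. The field is a prime field or, for use in Section~\ref{sec:gauss}, the rationals.

Collect the blocks into an $nk\times nk$ matrix $G$, in which each node \emph{owns} $k$ columns (its inputs) and $k$ rows (its outputs). For $A,B\subseteq V$, let $r(A,B)$ be the rank of the submatrix with the columns of $A$ and the rows of $B$. A \emph{state} is a set $T$ of transmitters with $S\in T$ and $D\notin T$. A \emph{cut} is a set $\Omega$ with $S\in\Omega$ and $D\notin\Omega$. For arbitrary $\Omega,T\subseteq V$, put
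\[
f(\Omega,T)=r\bigl(\Omega\cap T,\;V\sm(\Omega\cup T)\bigr).
\]
A schedule is a probability distribution $q$ on states. Its value $\val(q)$ is the minimum over cuts of $\sum_Tq(T)f(\Omega,T)$.

\medskip
\noindent{\bf Problem 1:}
\begin{align*}
\underset{R,\,q}{\text{maximize}}\quad & R\\
\text{subject to}\quad & R\le\sum_Tq(T)f(\Omega,T)\ \text{ for every cut }\Omega,\\
& q\ge0,\qquad \sum_Tq(T)=1.
\end{align*}

We write $C$ for the optimum, and $C(\cT)$ for the optimum when $q$ is restricted to a family $\cT$ of states. Over a prime field, $C$ is the capacity when the schedule is fixed in advance \cite[Section V-C]{EPSA}. The cut $\{S\}$ shows that $C\le k$.

We use the following standard facts.
\begin{itemize}
\item[F1.] The function $r$ is nondecreasing and submodular in each argument, and adding a node changes it by at most $k$.
\item[F2.] Let $\psi$ be nonnegative, nondecreasing and submodular. If a random set $A'\subseteq A$ contains each element with probability at least $p$, then $\E\psi(A')\ge p\,\psi(A)$. No independence is needed, since $\psi(A')-\psi(\emptyset)$ is at least the sum over $A'$ of the marginal values in a fixed ordering of $A$.
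\item[F3.] The function $f$ is submodular in $\Omega$ \cite{Sch,PE}. It is symmetric in its two arguments, so it is also submodular in $T$.
\item[F4.] Let $F$ be submodular with $F(\emptyset)=F(V)=0$. Its base polytope consists of the vectors $y$ with $y(V)=0$ and $y(\Omega)\le F(\Omega)$ for all $\Omega\subseteq V$, where $y(\Omega)=\sum_{v\in\Omega}y_v$. An ordering $v_1,\dots,v_n$ with prefixes $\Omega_t=\{v_1,\dots,v_t\}$ defines the \emph{greedy vector} $y_{v_t}=F(\Omega_t)-F(\Omega_{t-1})$. The greedy vectors are the vertices of the polytope, and $-\langle y,x\rangle$ is maximized by any ordering in which $x$ is nondecreasing \cite{Edm}.
\end{itemize}
By F1, a greedy vector of $f(\cdot,T)$ is integral, with entries in $[0,k]$ on $T$ and in $[-k,0]$ outside $T$.

A \emph{placement} is a vector $x\in[0,1]^V$ with $x_S=0$ and $x_D=1$. Given $x$, order the nodes as $S=v_1,\dots,v_n=D$ with $x$ nondecreasing. Let $w_t=x_{v_{t+1}}-x_{v_t}$, so that $\sum_tw_t=1$, and let $\Omega(\theta)=\{v:x_v\le\theta\}$. Define
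\begin{equation}\label{eq:g}
g(x,T)=\int_0^1f(\Omega(\theta),T)\,d\theta=\sum_{t=1}^{n-1}w_tf(\Omega_t,T)=\max_y\,-\langle y,x\rangle ,
\end{equation}
where $y$ ranges over the greedy vectors of $f(\cdot,T)$. The last equality is F4, and it shows that $g$ is convex in $x$.

\medskip
\noindent{\bf Problem 2:}
\[
\underset{\text{placements }x}{\text{minimize}}\quad\max_T\,g(x,T).
\]

A placement describes an average of cuts, and each cut is described by a $0/1$ placement. Hence $\val(q)=\min_x\sum_Tq(T)g(x,T)$, and the minimax theorem gives, as in \cite{CTK},
\begin{equation}\label{eq:dual}
C(\cT)=\min_x\max_{T\in\cT}g(x,T).
\end{equation}
In particular, Problem 2 has value $C$. It has few variables, but its objective is a maximum over exponentially many states.

\section{A Simple Example}\label{sec:example}

Take $k=1$ and unit links $S\to a\to b_i\to c_i\to d\to D$ for $i=1,\dots,m$, where $m\ge2$. The method of \cite{EPSA} needs a group containing $a$ and all the $b_i$, so it is exponential in $m$. Node $a$ limits the rate to $1/2$. This rate is attained by alternating between the states $\{S,b_1,d\}$ and $\{S,a,c_1\}$.

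In the first state, $b_2,\dots,b_m$ listen but receive nothing. If they transmit instead, no cut value decreases, and the value of the middle cut $\{S,a,b_1,\dots,b_m\}$ rises to $m/2$. A placement that gives this cut positive weight therefore has an objective larger than $C$. An optimal placement puts no distance across this well-connected part of the network.

We will not need every remaining cut to have small rank. For even $n$, consider a line $v_1\to\dots\to v_n$ with additional links $v_i\to v_{n+1-i}$ for $i<n/2$. Its middle cut has rank $n/2$. Now remove the nodes in the order $v_1,v_n,v_2,v_{n-1},\dots$. At each stage, the remaining stretch interacts with the rest of the network through rank at most one in each direction, which is enough for dynamic programming. The next section shows that these two phenomena account for every network.

\section{Finding Optimal Schedules in General Relay Networks}\label{sec:main}

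\subsection{Main Result and Block Decompositions}

\begin{thm}\label{thm:main}
There is a deterministic algorithm that, given any half-duplex linear deterministic network with $n$ nodes and $k\times k$ channel matrices, computes $C$ exactly, together with an optimal schedule that uses at most $n-1$ states. Its running time is $2^{O(k^3)}$ times a fixed polynomial in the size of the input.
\end{thm}

Fix a placement and its ordering, and put
\[
K=18(k+1)^3 .
\]

\begin{definition}
A \emph{segment} is a set $U=\{v_i,\dots,v_j\}$ of consecutive nodes. Its \emph{interior indices} are the $t$ with $i\le t<j$, and its \emph{length} is $x_{v_j}-x_{v_i}$. An interior index $t$ is \emph{thin for $U$} if
\[
r(\Omega_t,\,U\sm\Omega_t)\le K\qquad\text{and}\qquad r(U\cap\Omega_t,\,V\sm\Omega_t)\le K .
\]
A segment with no thin index is a \emph{block}.
\end{definition}

Start with $V$, and repeatedly split a segment $U$ into $U\cap\Omega_t$ and $U\sm\Omega_t$ at a thin index $t$, until only blocks remain. We call the result the \emph{block decomposition}, and let $J$ be the set of indices used. It is computed in polynomial time. Note that a thin index need not be a cut of small rank, because links that pass over $U$ are not counted.

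The structural fact behind Theorem~\ref{thm:main} is the following.

\begin{prop}\label{prop:structure}
If $x$ is optimal for Problem 2, then every block has length zero.
\end{prop}

We prove a quantitative version in Subsections~\ref{sub:balance} and~\ref{sub:resched}. Subsection~\ref{sub:dp} optimizes over the cuts indexed by $J$, and Subsection~\ref{sub:time} combines the two.

\subsection{Balanced Schedules}\label{sub:balance}

Call a schedule \emph{balanced} if every relay transmits with probability at least $1/(k+1)$ and listens with probability at least $1/(k+1)$. Schedules are always given as lists of states with rational probabilities.

\begin{lem}\label{lem:balance}
Given a schedule $q$, a balanced schedule of value at least $\val(q)$ can be computed in polynomial time.
\end{lem}

\begin{proof}
Let $R=\val(q)$ and $F=\sum_Tq(T)f(\cdot,T)$. Let $y^*$ equal $R$ at $S$, $-R$ at $D$, and $0$ at the relays. Since $F\ge0$, and $F\ge R$ on cuts, $y^*$ lies in the base polytope of $F$. It can therefore be written in polynomial time as a convex combination of at most $n$ vertices \cite[Theorem 6.5.11]{GLS}. An ordering for each vertex is recovered by adding one node at a time while keeping the prefix inequality tight.

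Draw an ordering according to this combination, and independently draw $T$ from $q$. Let $y$ be the resulting greedy vector of $f(\cdot,T)$. Greedy vectors are linear in the set function, so $\E y=y^*$. Let $N=\{v:y_v\ne0\}$. Toss one fair coin, and let all relays outside $N$ transmit or let them all listen, according to the outcome. Call the new state $T'$.

For any cut $\Omega$, put $\Omega'=(\Omega\cap N)\cup(V\sm(N\cup T))$. Since $T'$ agrees with $T$ on $N$,
\[
y(\Omega)=y(\Omega')\le f(\Omega',T)=r\bigl(\Omega\cap N\cap T,\;N\sm(\Omega\cup T)\bigr)\le f(\Omega,T').
\]
Taking expectations gives $\E f(\Omega,T')\ge y^*(\Omega)=R$.

For a relay $v$, let $p_+$, $p_-$ and $p_0$ be the probabilities that $y_v$ is positive, negative and zero. As $y_v$ is an integer in $[-k,k]$ with mean zero, $p_-\le kp_+$. The relay transmits with probability $p_++p_0/2$, and
\[
(k+1)(p_++p_0/2)\ge p_++p_-+p_0=1 .
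\]
The bound for listening is symmetric. The law of $T'$ has at most $2n$ times as many states as $q$.
\end{proof}

\subsection{Rescheduling a Block}\label{sub:resched}

We use a result of \cite{BFNS}: given a value oracle for a nonnegative submodular function, a deterministic polynomial-time algorithm finds a set attaining at least one third of its maximum.

\begin{lem}\label{lem:resched}
Let $q$ be a balanced schedule with $\val(q)\ge R\ge0$. Let $x$ be a placement, and let $U$ be a block of length $\ell$. Then a state $T$ with $g(x,T)\ge R+\ell$ can be found in polynomial time.
\end{lem}

\begin{proof}
Draw $T$ from $q$, and let $\varphi(\theta)=\E f(\Omega(\theta),T)$. This is at least $R$ on $[0,1)$ and is zero elsewhere. If $\int_0^1\varphi\ge R+\ell$, return the best state in the support of $q$.

Otherwise $\ell>0$, and $\varphi$ cannot exceed $R+1$ throughout any interval of length $\ell$. Let $a$ and $b=a+\ell$ be the positions of the first and last nodes of $U$. Since $R\le k$, we can choose
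\[
\alpha\in[a-\ell,a),\qquad\beta\in[b,b+\ell),\qquad\text{with }\ \varphi(\alpha),\varphi(\beta)\le k+1 .
\]
Then $U\cap\Omega(\alpha)=\emptyset$ and $U\subseteq\Omega(\beta)$.

\emph{A few nodes protect all distant cuts.} For each $T$, choose a row basis of the submatrix of $G$ with the columns of $\Omega(\alpha)\cap T$ and the rows of $U\sm T$. Also choose a column basis of the submatrix with the columns of $U\cap T$ and the rows of $V\sm(\Omega(\beta)\cup T)$. Let $Z(T)\subseteq U$ be the set of owners of these rows and columns. Then
\begin{equation}\label{eq:Z}
\E|Z(T)|\le\varphi(\alpha)+\varphi(\beta)\le2(k+1).
\end{equation}
Suppose that a state $T'$ agrees with $T$ on $Z(T)$ and outside $U$. We claim that
\begin{equation}\label{eq:protect}
f(\Omega(\theta),T')\ge f(\Omega(\theta),T)\qquad\text{for }\theta\le\alpha\text{ and for }\theta\ge\beta .
\end{equation}
For $\theta\le\alpha$, the two matrices have the same columns, all owned by $\Omega(\alpha)\cap T$. On these columns, every row of $U\sm T$ is spanned by the chosen rows, whose owners still listen. The rows outside $U$ are unchanged. For $\theta\ge\beta$, the same argument applies with rows and columns exchanged.

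\emph{The cuts inside the block can be made large.} Let $U^\circ$ be the set of relays in $U$. For $\Pi\subseteq U^\circ$, put $T_\Pi=(T\sm U^\circ)\cup\Pi$ and
\[
\psi(\Pi)=\E\sum_{t\text{ interior to }U}w_tf(\Omega_t,T_\Pi).
\]
By F3, $\psi$ is nonnegative and submodular. Take $\Pi$ uniformly at random, independently of $T$, and fix an interior index $t$. This index is not thin.

Suppose first that $r(\Omega_t,U\sm\Omega_t)>K$. In $T_\Pi$, each node of $\Omega_t$ transmits with probability at least $1/(k+1)$, because $q$ is balanced. Given the modes in $\Omega_t$, each node of $U\sm\Omega_t$ listens with probability at least $1/2$. Two applications of F2 give $\E f(\Omega_t,T_\Pi)\ge K/(2k+2)$. The case $r(U\cap\Omega_t,V\sm\Omega_t)>K$ is symmetric.

The interior weights sum to $\ell$, so $\max\psi\ge\ell K/(2k+2)$. We can thus find a fixed $\Pi$ with
\[
\psi(\Pi)\ge\frac{\ell K}{6k+6}=3(k+1)^2\ell .
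\]

\emph{The gain exceeds the loss.} Let $T'$ be $T_\Pi$ with the nodes of $Z(T)$ restored to their modes in $T$. Restoring one node changes $f$ by at most $k$. By \eqref{eq:Z},
\[
\E\int_a^bf(\Omega(\theta),T')\,d\theta\ge\bigl(3(k+1)^2-2k(k+1)\bigr)\ell=(k^2+4k+3)\ell .
\]
By \eqref{eq:protect}, the expected integrand is at least $R$ on $[0,1)\sm(\alpha,\beta)$. This set is disjoint from $[a,b)$ and has measure at least $1-3\ell$. Hence
\[
\E\,g(x,T')\ge R(1-3\ell)+(k^2+4k+3)\ell\ge R+\ell .
\]
There is one state $T'$ for each $T$ in the support of $q$, and we return the best of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
By Lemma~\ref{lem:balance}, some balanced schedule has value $C$. By Lemma~\ref{lem:resched}, a block of length $\ell$ forces $\max_Tg(x,T)\ge C+\ell$. At an optimal placement this maximum equals $C$.
\end{proof}

\subsection{Optimizing over the Cuts between Blocks}\label{sub:dp}

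\begin{lem}\label{lem:dp}
Given a placement and its block decomposition, a state maximizing
\[
h(T)=\sum_{t\in J}w_tf(\Omega_t,T)
\]
can be found in time $2^{O(K)}$ times a polynomial in the size of the input.
\end{lem}

\begin{proof}
Obtain $M$ from $G$ by keeping $G_{u,v}$ when the block containing $u$ strictly precedes the block containing $v$, and setting it to zero otherwise. For $t\in J$, the matrices $M$ and $G$ agree on the columns of $\Omega_t$ and the rows of $V\sm\Omega_t$. Write $r_M$ for the rank function of $M$.

\emph{Step 1: a tree of small width.} The successive splits form a binary tree whose leaves are the blocks. Extend it by splitting each block arbitrarily into single nodes. We claim that every set $W$ in the extended tree satisfies
\begin{equation}\label{eq:width}
r_M(V\sm W,W)\le K,\qquad r_M(W,V\sm W)\le K .
\end{equation}
Let $W_0=W$ if $W$ is a union of blocks, and let $W_0$ be the block containing $W$ otherwise. In $M$, only nodes that precede $W_0$ have links entering $W$ from outside, and these links agree with $G$. If $W_0$ starts at $v_1$, there are none. Otherwise $W_0$ starts at $v_{t+1}$, where $t$ was thin for some segment $U\supseteq W_0$. Hence $r_M(V\sm W,W)\le r(\Omega_t,U\sm\Omega_t)\le K$. The second inequality follows in the same way from the other end of $W_0$.

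\emph{Step 2: from states to minors.} A \emph{minor} is a set $\cA$ of columns and a set $\cB$ of rows of $M$ that define a square nonsingular submatrix; the empty minor is allowed. It \emph{fits} $T$ if the owners of $\cA$ lie in $T$ and the owners of $\cB$ lie outside $T$. Let $\cA_t$ and $\cB_t$ consist of the members owned by $\Omega_t$, and give the minor the weight
\[
\sum_{t\in J}w_t\bigl(|\cA_t|-|\cB_t|\bigr).
\]
We claim that $h(T)$ is the largest weight of a minor that fits $T$.

In such a minor, the columns $\cA_t$ are independent. Deleting the rows $\cB_t$ leaves them with rank at least $|\cA_t|-|\cB_t|$. This is at most $f(\Omega_t,T)$ for $t\in J$, so the weight is at most $h(T)$.

Conversely, take the submatrix of $M$ with the columns of $T$ and the rows of $V\sm T$, both ordered like their owners. Call the last nonzero row of a column its pivot. Process the columns in order, keeping a list of reduced columns with distinct pivots. Subtract multiples of listed columns from the current one until it is zero or has a new pivot. Add it to the list if that pivot is owned by a strictly later block than the column, and discard it otherwise.

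Let $\cA$ be the listed columns and $\cB$ their pivots. The reduced columns are an invertible transformation of the columns $\cA$. On the rows $\cB$ they form, after reordering, a triangular matrix with nonzero diagonal. Thus $(\cA,\cB)$ is a minor that fits $T$.

Now fix $t\in J$ and delete the rows owned by $\Omega_t$. The reduced form of every discarded column of $\Omega_t$ becomes zero. So do the $|\cB_t|$ listed columns with pivots in $\cB_t$, all of which come from $\cA_t$. Therefore $f(\Omega_t,T)\le|\cA_t|-|\cB_t|$, and the claim follows.

\emph{Step 3: from minors to bases.} Let $\cE_v$ be the list of $2k$ vectors in $\F^{nk}$ consisting of the columns of $M$ owned by $v$ and the unit vectors of the rows owned by $v$. Put $\cE_W=\bigcup_{v\in W}\cE_v$, keeping equal vectors as separate elements. To $(\cA,\cB)$ associate the set $X$ consisting of the columns $\cA$ and the unit vectors of the rows outside $\cB$. Then $(\cA,\cB)$ is a minor if and only if $X$ is a basis.

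We have $|\cA_t|-|\cB_t|=|X\cap\cE_{\Omega_t}|-k|\Omega_t|$. Up to a constant, the weight is therefore additive over the elements of $X$. The minor fits some state if and only if every node contributes either all its unit vectors (transmit mode) or none of its columns (receive mode), with the first option required at $S$ and the second at $D$. Call a subset of $\cE_W$ \emph{allowed} if it satisfies this condition at each node of $W$. It remains to find an allowed basis of maximum weight.

\emph{Step 4: dynamic programming.} Let $W$ be a set in the tree, and let $L$ and $L'$ be the spans of $\cE_W$ and $\cE_{V\sm W}$. Then $L+L'=\F^{nk}$ and $\dim L=k|W|+r_M(W,V\sm W)$, with the analogous formula for $L'$. By \eqref{eq:width}, $d=\dim(L\cap L')\le2K$.

Choose a basis of $\F^{nk}$ whose first $s+d$ vectors span $L$ and whose last $nk-s$ vectors span $L'$. For $X\subseteq\cE_W$ and $Y\subseteq\cE_{V\sm W}$, Laplace expansion in this basis gives
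\begin{equation}\label{eq:laplace}
X\cup Y\text{ is a basis}\iff\sum_{I\subseteq\{1,\dots,d\}}\sigma_I(X)\tau_I(Y)\ne0 .
\end{equation}
Here $\sigma_I(X)$ is the determinant of $X$ on the first $s$ coordinates and the middle coordinates indexed by $I$. The factor $\tau_I(Y)$ is the determinant of $Y$ on all other coordinates, with a sign depending only on $I$. Non-square determinants are taken to be zero.

Call a list of allowed subsets of $\cE_W$ \emph{complete} if, whenever an allowed $X\subseteq\cE_W$ forms a basis with some $Y\subseteq\cE_{V\sm W}$, a listed set of at least the same weight also forms a basis with $Y$. To prune a complete list, scan it in order of decreasing weight, and retain $X$ only if the vector $\sigma(X)$ is outside the span of those already retained. At most $2^d$ sets remain. The list is still complete by \eqref{eq:laplace}, because each discarded vector is a linear combination of retained vectors of at least the same weight.

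At a leaf, list all allowed sets, of which there are at most $2^{k+1}$. At an internal vertex, form all unions of one set from each child's list. This list is complete, as one sees by replacing the two parts of $X$ one after the other. Prune it and continue. At the root we obtain an allowed basis of maximum weight, and hence a state maximizing $h$. There are $2n-1$ vertices, each requiring linear algebra on arrays of size $2^{O(K)}\poly(n)$.
\end{proof}

\subsection{Time Complexity of Solving Problem 1}\label{sub:time}

We first record the linear programming facts that we need. Put $\Lambda=(nk)^n$.

\begin{lem}\label{lem:lp}
\begin{itemize}
\item[(a)] For every nonempty family $\cT$, the number $C(\cT)$ is rational with denominator at most $\Lambda$.
\item[(b)] Given $\cT$ as a list, a schedule on $\cT$ of value $C(\cT)$ with at most $n-1$ states can be found in polynomial time.
\item[(c)] Let $0<\gamma\le1$. There is a procedure, polynomial in $n$, $k$ and $\log(1/\gamma)$, that adaptively proposes rational placements $x^1,x^2,\dots$ and receives arbitrary states $T_1,T_2,\dots$ in reply, such that
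\[
C(\{T_1,T_2,\dots\})\ge\min_ig(x^i,T_i)-\gamma .
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{eq:g} and \eqref{eq:dual}, $C(\cT)$ is the value of a linear program in $n-1$ variables with integer coefficients of absolute value at most $k$. Apply Cramer's rule at an optimal vertex.

(b) The constraints of Problem 1 can be separated by submodular minimization, so an optimal vertex can be found in polynomial time \cite{GLS}. The bound on its support is essentially that of \cite{CTK}. The tight cuts are closed under union and intersection, and $f(\cdot,T)$ is modular on them whenever $q(T)>0$. On the support of $q$, the tight cut constraints are therefore spanned by those of a maximal chain of tight cuts, which has at most $n-1$ members. With the normalization, at most $n$ independent equations determine $R$ and the nonzero probabilities.

(c) Run the central-cut ellipsoid method \cite[Theorem 3.2.1]{GLS} on the cube of relay coordinates. At a center $x^i$ in the cube, let $y^i$ attain the maximum in \eqref{eq:g} for $g(x^i,T_i)$, and keep the half-space $-\langle y^i,x\rangle\le-\langle y^i,x^i\rangle$. If $y^i$ vanishes on the relays, then $x^i$ minimizes $g(\cdot,T_i)$ and we may stop. Otherwise stop once the volume is below $(\gamma/(nk))^{n-2}$.

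Let $\beta=\min_ig(x^i,T_i)$. Every placement with $\max_ig(x,T_i)\le\beta$ lies in all the half-spaces. Each $g(\cdot,T_i)$ is $nk$-Lipschitz in the maximum norm. If some placement had $\max_ig(x,T_i)<\beta-\gamma$, a cube of side $\gamma/(nk)$ would thus survive, which is a contradiction. Now apply \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We maintain a family $\cT$, initially containing any one state, and enlarge it in rounds. A round starts by finding a schedule of value $R=C(\cT)$ and balancing it by Lemma~\ref{lem:balance}. It then runs the procedure of Lemma~\ref{lem:lp}(c) with
\[
\gamma=\frac1{2(nk+1)\Lambda^2},
\]
and adds all the replies to $\cT$.

We reply to a placement $x$ as follows. Compute its block decomposition, and let $\ell$ be the largest length of a block. Lemma~\ref{lem:resched} gives a state with $g(x,T)\ge R+\ell$. Lemma~\ref{lem:dp} gives a state maximizing $h$. Averaging $h$ over an optimal schedule shows that this second state satisfies
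\[
g(x,T)\ge h(T)\ge C\sum_{t\in J}w_t\ge C(1-n\ell)\ge C-nk\ell .
\]
We reply with the better of the two states. Writing $\Delta=C-R$, its value is at least
\[
\max\{R+\ell,\;C-nk\ell\}\ge R+\frac{\Delta}{nk+1}.
\]

If $\Delta>0$, then $\Delta\ge\Lambda^{-2}$ by Lemma~\ref{lem:lp}(a), so $\gamma\le\Delta/(2(nk+1))$. The round therefore multiplies the gap $\Delta$ by at most $1-1/(2(nk+1))$. Initially $\Delta\le k$. After $\lceil2(nk+1)\ln(2k\Lambda^2)\rceil$ rounds the gap is below $\Lambda^{-2}$, and hence it is zero. Lemma~\ref{lem:lp}(b) then gives the required schedule.

The number of rounds is polynomial. So are the number and the bit length of the queries in a round, independently of $\cT$. Thus $\cT$ has polynomial size throughout. Every step takes polynomial time except Lemma~\ref{lem:dp}, which contributes the factor $2^{O(k^3)}$.
\end{proof}

\section{Applications to Gaussian Networks}\label{sec:gauss}

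Now let each listening node observe $\sum_uh_{u,v}X_u$ plus independent Gaussian noise of unit variance, where the gains are real. Let $H_{B,A}$ be the gain matrix with rows $B$ and columns $A$. With independent Gaussian inputs of power $P$, the rank $r(A,B)$ is replaced by
\[
I_P(A,B)=\tfrac12\ln\det\bigl(I+P\,H_{B,A}H_{B,A}^{\mathsf T}\bigr).
\]
Define $f_P$, $g_P$, $\val_P$ and $C_P$ accordingly. The monotonicity and submodularity in F1 and F3 still hold \cite{PE}, and so does \eqref{eq:dual}. At unit power, every schedule $q$ supports the rate $\val_1(q)-\kappa_n$, and the capacity is at most $C_1+\kappa_n$, where $\kappa_n$ depends only on $n$ \cite{ADT,CTKS}.

\subsection{Networks at High SNR}

\begin{thm}\label{thm:gdof}
Consider a Gaussian network of arbitrary topology with gains
\[
h_{u,v}=a_{u,v}\,\snr^{\beta_{u,v}/2},\qquad a_{u,v}\in\Q,\qquad\beta_{u,v}\in\{0,1/k,\dots,1\}.
\]
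In time $2^{O(k^3)}$ times a polynomial in the size of the input, one can compute exactly the limit of the capacity divided by $\frac12\ln\snr$ as $\snr\to\infty$. One can also compute a single schedule with at most $n-1$ states that achieves the capacity, for all $\snr\ge1$, to within a gap independent of $\snr$.
\end{thm}

\begin{proof}
Put $z=\snr^{1/(2k)}$, so that the gains are polynomials in $z$ of degree at most $k$. Let $d(A,B)$ be the largest degree of a nonzero minor of $H_{B,A}$, counting the empty minor as $1$. By the Cauchy--Binet formula, $\det(I+H_{B,A}H_{B,A}^{\mathsf T})$ is the sum of the squares of all minors. It is a polynomial of degree $2d(A,B)$ that is at least $1$ everywhere. Hence $I_1(A,B)-d(A,B)\ln z$ is bounded for $z\ge1$.

We identify $d$ with a rank function by the classical argument for the McMillan degree \cite{Kai}. Put $\zeta=1/z$, and let $G_{u,v}$ be the matrix of multiplication by $\zeta^kh_{u,v}=a_{u,v}\zeta^{k-k\beta_{u,v}}$ on $\Q[\zeta]/(\zeta^k)$. This is a multiple of a $k\times k$ shift matrix.

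Let $\zeta^{e_1},\zeta^{e_2},\dots$, with $e_1\le e_2\le\cdots$, be the nonzero invariant factors of $\zeta^kH_{B,A}$ over the power series ring $\Q[[\zeta]]$. The least order of an $i\times i$ minor of this matrix is $e_1+\dots+e_i$. Therefore
\[
d(A,B)=\max_{i\ge0}\sum_{j\le i}(k-e_j)=\sum_j\max\{k-e_j,0\}=r(A,B),
\]
where the last equality follows by reducing the Smith form modulo $\zeta^k$.

Consequently $\val_1(q)=\val(q)\ln z+O(1)$, uniformly in $q$ and $z\ge1$, where $\val$ refers to the linear deterministic network $G$. Apply Theorem~\ref{thm:main} to $G$. The limit is $C/k$, and the optimal schedule has the stated property.
\end{proof}

\begin{rmk}
The gap may depend on the coefficients $a_{u,v}$, but these need not be generic. If each node has $m$ antennas that switch together, the same proof applies with $mk$ in place of $k$ in the running time.
\end{rmk}

\subsection{Networks with Arbitrary Gains}

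Let $c=\min_\Omega I_1(\Omega,V\sm\Omega)$ be the full-duplex cut-set value, which is computable in polynomial time \cite{PE}. Choosing the modes by independent fair coins and applying F2 shows that $c/4\le C_1\le c$. In this subsection the gains are rational, and an arithmetic operation or a logarithm counts as one step.

\begin{thm}\label{thm:gauss}
For every Gaussian network and every $0<\ep<1/6$, a randomized algorithm finds, with probability at least $2/3$, a schedule $q$ such that
\[
\val_{1/\ep^2}(q)\ge(1-6\ep)\,C_1 .
\]
Its running time is $2^{O(c/\ep^4)}$ times a polynomial in $1/\ep$ and the size of the input.
\end{thm}

If the links leaving the source have SNR at most $\rho$, then $c\le\frac12\ln(1+n\rho)$. For fixed $\ep$, the time is thus polynomial in $\rho$ and the input size. The extra power is a fixed number of decibels, independent of the size, the topology and the gains.

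The proof isolates a few important nodes at each cut and serves the others at random. It draws on leverage-score sampling \cite{SS} and on the approximation of submodular functions by functions of few variables \cite{FV}. For a column $h_u$ of $H=H_{B,A}$, define its \emph{leverage} by
\[
\lambda_P(u;A,B)=P\,h_u^{\mathsf T}(I+PHH^{\mathsf T})^{-1}h_u=1-\bigl[(I+PH^{\mathsf T}H)^{-1}\bigr]_{uu}.
\]
The first expression shows that it is nonincreasing in $A$. The second shows that it is nondecreasing in $B$ and in $P$. Deleting the column lowers $I_P(A,B)$ by $-\frac12\ln(1-\lambda_P)\ge\lambda_P/2$. Leverages of rows are defined by transposition.

\begin{lem}\label{lem:sample}
Let $A$ and $L$ be disjoint, with $\lambda_P(u;L,B)\le\ep^2$ for all $u\in L$. Form $A'\subseteq A$ and $L'\subseteq L$ by independent choices, keeping each node of $A$ with probability at least $1-\ep$ and each node of $L$ with probability at least $\ep$. Then
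\[
\E\,I_{P/\ep}(A'\cup L',B)\ge\frac{1-\ep}{1+\ep}\,I_P(A\cup L,B).
\]
\end{lem}

\begin{proof}
By F2, applied conditionally on $L'$, we may take $A'=A$ at the cost of the factor $1-\ep$. By monotonicity, we may assume that the indicators $\xi_u$ of $L'$ have mean exactly $\ep$. Absorb $\sqrt P$ into the columns, omit zero columns, and put
\[
N=I+\sum_{u\in A}h_uh_u^{\mathsf T},\qquad X=\sum_{u\in L}h_uh_u^{\mathsf T},\qquad X'=\frac1\ep\sum_{u\in L}\xi_uh_uh_u^{\mathsf T}.
\]
It suffices to show that $\E\ln\det(N+X')\ge(1+\ep)^{-1}\ln\det(N+X)$.

For positive definite $Y$, let
\[
s_u(Y)=\frac1{h_u^{\mathsf T}Y^{-1}h_u}=\min\{z^{\mathsf T}Yz:z^{\mathsf T}h_u=1\}.
\]
This is concave and nondecreasing in $Y$. For $0<t\le1$, let $Y_u$ be $N+tX'$ without the term of $u$. It is independent of $\xi_u$, and $\E Y_u\preceq N+tX$. The Sherman--Morrison formula and Jensen's inequality give
\[
\frac{d}{dt}\E\ln\det(N+tX')=\sum_{u\in L}\E\,\frac1{s_u(Y_u)+t/\ep}\ge\sum_{u\in L}\frac1{s_u(N+tX)+t/\ep}.
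\]
Since $N+tX\succeq t(I+X)$, the hypothesis gives $s_u(N+tX)\ge t/\ep^2$. The last sum is therefore at least
\[
\frac1{1+\ep}\sum_{u\in L}\frac1{s_u(N+tX)}=\frac1{1+\ep}\,\frac d{dt}\ln\det(N+tX).
\]
Integrate over $t$ and use $\ln\det N\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Assume $c>0$, and put $\Gamma=\ep^{-2}$. Given a placement $x$, we will find with high probability a state with $g_\Gamma(x,T)\ge(1-5\ep)C_1$. Call an index $t$ \emph{small} if $I_\Gamma(\Omega_t,V\sm\Omega_t)\le c/\ep^2$.

\emph{Hubs.} For small $t$, start with the columns $\Omega_t$ and the rows $V\sm\Omega_t$. Repeatedly delete a column whose leverage in the current matrix, at power $\Gamma$, exceeds $\ep^2$. Let $L_t$ be the columns that remain. Each deletion lowers $I_\Gamma$ by more than $\ep^2/2$, so there are at most $2c/\ep^4$ deletions. Starting again from the full matrix, do the same with the rows, leaving $L_t^*$. The deleted nodes, at most $4c/\ep^4$ in all, are the \emph{hubs} of $t$.

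Let $t<t'$ be small. Passing from $t$ to $t'$ adds columns and removes rows, and neither change increases a column leverage. The first deletion of a member of $L_t$ can therefore never occur at $t'$, and so $L_t\subseteq L_{t'}$. Symmetrically, $L_{t'}^*\subseteq L_t^*$. Hence $v_p$ is a hub for a final run of the small indices $t<p$ and an initial run of the small indices $t\ge p$. These indices are consecutive among the small ones.

\emph{A relaxed objective.} Treat all nodes other than hubs as full-duplex by setting
\[
\tilde f_t(T)=I_1\bigl((\Omega_t\cap T)\cup L_t,\;(V\sm(\Omega_t\cup T))\cup L_t^*\bigr)\ge f_1(\Omega_t,T).
\]
This depends only on the modes of the hubs of $t$. Since each node is a hub for consecutive small indices, dynamic programming along these indices maximizes $\sum_{t\text{ small}}w_t\tilde f_t(T)$, using tables of size $2^{O(c/\ep^4)}$. Let $T$ be a maximizer. Averaging over an optimal schedule shows that its value is at least $C_1\sum_{t\text{ small}}w_t$.

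\emph{Rounding.} Obtain $T'$ from $T$ by reversing the mode of each relay independently with probability $\ep$. For small $t$, the modes on the two sides of $\Omega_t$ are independent. Apply Lemma~\ref{lem:sample} to the rows, between powers $1/\ep^2$ and $1/\ep$, and then to the columns, between powers $1/\ep$ and $1$. Its hypothesis holds each time by the monotonicity of leverage. We get
\[
\E f_\Gamma(\Omega_t,T')\ge\Bigl(\frac{1-\ep}{1+\ep}\Bigr)^2\tilde f_t(T)\ge(1-4\ep)\tilde f_t(T).
\]
For every $t$, F2 also gives $\E f_\Gamma(\Omega_t,T')\ge\ep^2I_\Gamma(\Omega_t,V\sm\Omega_t)$. This exceeds $c\ge C_1$ when $t$ is not small. Hence $\mu=\E\,g_\Gamma(x,T')\ge(1-4\ep)C_1$.

The same bound shows that $g_\Gamma(x,T')\le\mu/\ep^2$ always. Thus $g_\Gamma(x,T')\ge(1-\ep)\mu\ge(1-5\ep)C_1$ with probability at least $\ep^3$. The best of polynomially many samples fails to meet this bound with exponentially small probability.

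Finally, use these replies in Lemma~\ref{lem:lp}(c) with $\gamma=\min\{1,\ep c/8\}$. Its proof needs only submodularity and a bound on the entries of the greedy vectors, for which $\frac12\ln(1+\Gamma n\max h_{u,v}^2)$ suffices. Solve Problem 1 at power $\Gamma$ over the returned states to accuracy $\gamma$. The additional loss is at most $2\gamma\le\ep C_1$.
\end{proof}

\section{Conclusions}\label{sec:conc}

We showed that the half-duplex capacity of a linear deterministic network, and an optimal schedule with at most $n-1$ states, can be computed exactly in polynomial time for every topology once the number of signal levels is fixed. The small-width decomposition that earlier algorithms required of the network is always present in an optimal dual solution. For Gaussian networks, we obtained the exact generalized degrees of freedom when the exponents have bounded resolution, and near-optimal schedules for arbitrary gains at a constant cost in power.

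The constants in our exponents are large, and we have not tried to make the algorithms practical. We also prove no lower bounds. It would be interesting to know whether $2^{O(k^3)}$ can be reduced to $2^{O(k)}$, which would make the exact algorithm polynomial in the SNR. Another question is whether the method extends to the duty-cycle objective of \cite{EPSA}, where idle relays can no longer be made to transmit for free.

\end{document}
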